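\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\sech}{sech}
\newcommand{\x}{\mathbf{x}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dg}{^\circ}

\begin{document}
\title{Choreographies of Any Odd Number of Identical Bodies on the Lemniscate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every odd $N\ge3$ there is a smooth function $V$ such that $N$ equal masses under the potential energy $\sum_{i<j}V(r_{ij})$ have a collision-free figure eight choreography lying exactly on the lemniscate $(x^2+y^2)^2=x^2-y^2$. This was known for $N=3$. The earlier extensions to more bodies let different pairs interact by different laws. No even $N$ is compatible with the symmetries of the figure eight. We also prove, for every odd $N$, that the $(N-1)/2$ choreographies given by Jacobi's elliptic functions satisfy the equation of motion with logarithmic bonds and harmonic repulsion, as predicted by Turbiner and L\'opez Vieyra. The function $V$ is constructed near the elliptic motion of largest modulus, by following the nearest and the farthest body along the orbit.
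\end{abstract}

\section{Introduction}
In a choreography, $N$ bodies follow one closed curve, each repeating the motion of the previous one after $1/N$ of the period. The best known example is the Newtonian three-body figure eight, computed by Moore \cite{moore} and proved to exist by Chenciner and Montgomery \cite{cm}. No formula is known for its orbit. Fujiwara, Fukuda and Ozaki \cite{ffo} showed that under the pair potential
\begin{equation}\label{eq:ffo}
V(r)=\frac12\ln r-\frac{\sqrt3}{24}r^2
\end{equation}
three equal masses have a figure eight choreography whose orbit is exactly Bernoulli's lemniscate.

For $N=5,7,9,\dots$ the same authors \cite{ffoN} found elliptic motions on the lemniscate which conserve the center of mass, the angular momentum and the moment of inertia. They found no potential for these motions and doubted that there is one. L\'opez Vieyra \cite{lv} found a potential for $N=5$ by letting only some of the pairs attract logarithmically. Turbiner and L\'opez Vieyra \cite{tlv} did the same for $N=7$ and predicted it for all odd $N$. As Fern\'andez-Guasti, Fujiwara, P\'erez-Chavela and Zhu \cite{limacon} point out, these extensions give up the permutation symmetry of the three-body system and keep only the cyclic one. The bodies are no longer identical.

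In this paper we prove the prediction of \cite{tlv}, and then we restore the permutation symmetry: every odd number of identical bodies has a choreography on the lemniscate under a single smooth pair potential. The results are stated in section 2 and proved in section 3. The proof uses some geometrical properties of the nearest and farthest bodies, which are established in section 4. Section 5 is a summary.

\section{Choreographic $N$ bodies on the lemniscate}
We parameterize the lemniscate by
\[
\gamma(\varphi)=\frac{\sin\varphi}{1+\cos^2\varphi}\,(1,\cos\varphi),
\]
and write $M(x,y)=(-x,y)$. A motion $\x(t)$ of period $T$ defines the choreographic bodies $\x_j(t)=\x(t+jT/N)$, $j\in\mathbb Z/N$. All masses are $1$, and $r_{ij}=|\x_i-\x_j|$. The symmetries of the figure eight are
\begin{equation}\label{eq:sym}
\x(-t)=-\x(t),\qquad \x(t+T/2)=M\x(t).
\end{equation}
For even $N$ they put $\x_0$ and $\x_{N/2}$ at the origin at $t=0$. Our main result says that this collision is the only obstruction.

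\begin{theorem}\label{th:main}
For every odd $N\ge3$ there are a function $V\in C^\infty(0,\infty)$ and a smooth periodic motion $\x(t)$ with the following properties. The motion goes once around the lemniscate in each period, has non-zero velocity and satisfies \eqref{eq:sym}. The bodies $\x_j$ never collide, and
\[
\frac{d^2\x_i}{dt^2}=\sum_{j\ne i}V'(r_{ij})\,\frac{\x_j-\x_i}{r_{ij}}\qquad\text{for all }i.
\]
\end{theorem}

The starting point is a family of explicit solutions. Let $\am,\sn,\cn,\dn$ be Jacobi's functions of modulus $k$, let $k'=\sqrt{1-k^2}$, and let $K$ be the complete elliptic integral of the first kind. The \emph{elliptic motion} of \cite{ffo} is $\x(t)=\gamma(\am t)$, with $T=4K$.

\begin{theorem}\label{th:ell}
Let $N=2n+1$ and $1\le m\le n$. There is a unique $k^2\in(1/2,1)$ with
\begin{equation}\label{eq:mod}
\dn\frac{(N-2m)K}{N}=\frac1{\sqrt2}.
\end{equation}
Put $\beta=k^2-1/2$. The elliptic choreography with this modulus has no collision, and it satisfies the equation of motion under each of the potential energies
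\begin{equation}\label{eq:pot}
\frac12\sum_j\ln r_{j,j+m}-\frac\beta2\sum_j|\x_j|^2,\qquad
\frac12\sum_j\ln r_{j,j+m}-\frac\beta{2N}\sum_{i<j}r_{ij}^2 .
\end{equation}
Its center of mass and angular momentum vanish. Its moment of inertia, its kinetic energy and $\prod_jr_{j,j+m}$ are constant.
\end{theorem}

The moduli \eqref{eq:mod} are due to \cite{ffoN}, and the form of the potential to \cite{lv,tlv}. What Theorem \ref{th:ell} adds is a proof for all $N$. For $N=3$ it gives \eqref{eq:ffo}, so Theorem \ref{th:main} has to be proved only for $N\ge5$.

The idea is as follows. In the elliptic motion with $m=n$, let a body travel from the origin toward the tip $(1,0)$. Until it is close to the tip, its distance to the nearest body decreases and its distance to the farthest body increases. So at each moment two values of $V'$ are used for the first time, and they can be chosen to satisfy the two components of the equation of motion. Near the tip the conservation laws supply the remaining equations. This gives a force which may be merely continuous, because the nearest or farthest body is sometimes replaced by another one. We then make the force smooth by slightly shifting the bodies along the curve.

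\section{Proof}
A prime on a function denotes its derivative, and $(x,y)\times(\tilde x,\tilde y)=x\tilde y-y\tilde x$.

\subsection{Equation of motion for the elliptic choreographies}
For $k^2>1/2$ the solution $d\in(0,K)$ of $\dn d=1/\sqrt2$ is
\begin{equation}\label{eq:d}
d=\int_0^{1/\sqrt2}\frac{du}{\sqrt{(k^2-u^2)(1-u^2)}}.
\end{equation}
As $k^2$ goes from $1/2$ to $1$, $d$ decreases and $K$ increases, and $d/K$ goes from $1$ to $0$. Hence \eqref{eq:mod} has a unique solution. Two bodies can meet only at the origin, with a time difference of $2K$ modulo $4K$. This is impossible for odd $N$.

Put $h=K-d=2mK/N$ and $\lambda=4\beta$. Then $\dn^2h=2k'^2$, and the duplication formulas give
\[
\cn2h=\frac{1-\lambda}{1+\lambda},\qquad \dn2h=\frac1{1+\lambda}.
\]
Let $u=\tan(\frac12\am t)$, $D=u^2+\rmi$ and $\bar D=u^2-\rmi$. Then
\[
z=x+\rmi y=\frac{(1-\rmi)u}{\bar D},\qquad 4u'^2=1-\lambda u^2+u^4,\qquad 4u''=2u^3-\lambda u .
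\]
By the identity $\cn t\cn s+\sn t\sn s\dn(t-s)=\cn(t-s)$, the numbers $v_\pm=u(t\pm2h)$ are, for generic $t$, the two roots of
\[
Q(v)=(v-u)^2-\lambda(1+u^2v^2).
\]
Evaluating $Q'/Q$ at $v=u$ and at $v=-\rmi/u$, we get
\[
\sum_\pm\frac1{u-v_\pm}=\frac{2u^3}{D\bar D},\qquad
\sum_\pm\frac1{uv_\pm+\rmi}=\frac2D-\frac{2\rmi\lambda u^2}{D^2}.
\]
Partial fractions in $v_\pm$ give
\[
\frac1{z(t\pm2h)-z(t)}=\frac{(1+\rmi)\bar D}2\left\{-\frac1u+\frac{\bar D}D\left(\frac1{u-v_\pm}-\frac{\rmi/u}{uv_\pm+\rmi}\right)\right\},
\]
and therefore
\begin{equation}\label{eq:sum}
\frac12\sum_\pm\frac1{z(t\pm2h)-z(t)}=-\frac{1+\rmi}2\left(\frac{3\rmi u\bar D}{D^2}+\frac{\lambda u\bar D^2}{D^3}\right).
\end{equation}
On the other hand, $\bar z=(1+\rmi)u/D$ gives
\[
\bar z''-\beta\bar z=(1+\rmi)\left(\frac{2u(u^2-3\rmi)}{D^3}u'^2-\frac{\bar D}{D^2}u''-\frac{\lambda u}{4D}\right).
\]
After substitution of $u'^2$ and $u''$, this equals the right-hand side of \eqref{eq:sum}. Taking complex conjugates,
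\begin{equation}\label{eq:chain}
\x''(t)=\frac12\sum_\pm\frac{\x(t\pm2h)-\x(t)}{|\x(t\pm2h)-\x(t)|^2}+\beta\x(t).
\end{equation}
This is the equation of motion for the first potential energy in \eqref{eq:pot}.

\subsection{Conserved quantities}
By \eqref{eq:chain}, $\mathbf Z=\sum\x_j$ satisfies $\mathbf Z''=\beta\mathbf Z$. It is periodic and $\beta>0$, so $\mathbf Z=0$. Hence the two potential energies give the same forces on the orbit. Put
\[
A(\varphi)=\frac{\cos\varphi}{1+\cos^2\varphi},\qquad C=(\gamma,A)\in\mathbb R^3,\qquad\text{so that}\quad C'=(\gamma',\gamma\times\gamma').
\]
The angular momentum is constant and is the derivative of $\sum_jA(\am(t+4jK/N))$. This sum changes sign under $t\mapsto t+2K$. So both vanish, and $\varphi=\am$ satisfies
\begin{equation}\label{eq:con}
\sum_{j\in\mathbb Z/N}C\bigl(\varphi(t+4jK/N)\bigr)=0 .
\end{equation}
From $|\x'|^2=\dn^2/(1+\cn^2)$ and $|\x|^2=\sn^2/(1+\cn^2)$ we have $|\x'|^2+\beta|\x|^2=1/2$, as in \cite{ffo}. Then \eqref{eq:chain} gives
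\[
\Bigl(\sum|\x_j|^2\Bigr)''=2\sum\bigl(|\x_j'|^2+\beta|\x_j|^2\bigr)-N=0 .
\]
So the moment of inertia, being periodic, is constant. Hence so is the kinetic energy, and by conservation of energy so is $\prod r_{j,j+m}$. This proves Theorem \ref{th:ell}.

\subsection{Nearest and farthest bodies}
From now on $N=2n+1\ge5$ and $m=n$. Thus $K=Nd$, and the time spacing is $4d$. We call a function $\varphi$ \emph{admissible} if
\[
\varphi(-t)=-\varphi(t),\qquad \varphi(t+2K)=\varphi(t)+\pi,\qquad \|\varphi-\am\|_{W^{2,\infty}}<\varepsilon_0,
\]
and \eqref{eq:con} holds. Here $\varepsilon_0>0$ is small and depends on $N$. In particular $\varphi'>0$, and there is no collision. Put $\x=\gamma\circ\varphi$. For $j=\pm1,\dots,\pm n$ define distances $r_j$ and unit vectors $\e_j$ by
\[
\x(t+4jd)-\x(t)=r_j(t)\e_j(t).
\]
The force on $\x(t)$ due to a pair potential with $V'=f$ is
\[
\F[f]=\sum_jf(r_j)\e_j .
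\]
We call a vector function $\ba(t)$ \emph{symmetric} if it satisfies \eqref{eq:sym} with $T=4K$. It is then determined by its values on $[0,K]$. We call it \emph{balanced} if
\[
\sum_{j\in\mathbb Z/N}\ba(t+4jd)=0,\qquad\sum_{j\in\mathbb Z/N}(\x\times\ba)(t+4jd)=0 .
\]
Every $\F[f]$ is symmetric and balanced, and $\x'$ is balanced by \eqref{eq:con}.

For $1\le j\le n$, the pair $\x(s\pm2jd)$ is said to have \emph{class} $j$ and \emph{mid-time} $s$. Its distance $\ell_j(s)$ is even and $2K$-periodic, and $r_{\pm j}(t)=\ell_j(t\pm2jd)$. On $J=[0,K-2d]$ put
\[
\rho_-(t)=\min_{j>0}r_j(t),\qquad\rho_+(t)=\max_{j<0}r_j(t),\qquad I(t)=[\rho_-(t),\rho_+(t)].
\]
A positive index attaining $\rho_-(t)$ is called \emph{near} at $t$. A negative index attaining $\rho_+(t)$ is called \emph{far} at $t$.

\begin{lemma}\label{lem:geo}
There are $0<t_1<t_2<d$ and $c_0>0$ such that every admissible $\varphi$ has the following properties.
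\begin{enumerate}
\item[(a)] $\ell_j'(s)\le-c_0s(K-s)$ for $0\le s\le K$ and all $j$.
\item[(b)] The only near index is $n$ on $[0,t_1]$, and $1$ on $[t_2,K-2d]$. On $[t_1,t_2]$ only $1$ and $n$ can be near, only $-1$ is far, $r_1'<r_n'<0$, and $\x'\times\e_{-1}\ne0$.
\item[(c)] If $-j$ is far at $t$, then $t<2jd$.
\item[(d)] If $i$ is near and $j$ is far, then $\x'\times\e_i<0$ and $\e_j\times\e_i>0$.
\item[(e)] At each $t\in[t_1,K-2d]$ at most three indices are near or far. If there are three, the two of the same kind can be named $i,j$, and the third $l$, so that
\[
|r_i'|<|r_j'|,\qquad|\e_i\times\e_l|>|\e_j\times\e_l|.
\]
\item[(f)] For $|t-K|\le d$ the three points $\x(t),\x(t\pm4nd)$ are not collinear, and their tangent lines have no common point, even at infinity.
\end{enumerate}
\end{lemma}

The proof is given in section 4. We note some consequences. By (a), $r_j(t)<r_{-j}(t)$ for $j>0$ and $0<t<K$. So for $t\in J$ all the $r_j(t)$ lie in $I(t)$, and for $t>0$ only near and far indices attain its ends. By (a)--(c), $\rho_-$ strictly decreases and $\rho_+$ strictly increases on $J$.

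Next, for all $s$,
\begin{equation}\label{eq:private}
\ell_j(s)>\ell_1(K-d)\quad(j\ne1),\qquad\ell_j(s)<\ell_n(2d)\quad(j\ne n).
\end{equation}
Indeed, for $j\ge2$ we have $\ell_j(K)=r_j(K-2jd)>\rho_-(K-3d)=\ell_1(K-d)$. For $j<n$, (c) gives $\ell_j(0)=r_{-j}(2jd)<\rho_+(2jd)\le\rho_+(K-3d)=\ell_n(2d)$.

Finally, the components of $C'$ are homogeneous coordinates of the tangent line. So the three vectors $C'$ at the points in (f) are linearly independent. In other words, a balanced system of tangential forces on these three bodies is zero. This is the three tangents principle of \cite{ffo}.

\subsection{A continuous force}
Under a change of time $d\tau=dt/\sqrt{\Lambda(t)}$, the acceleration becomes $\Lambda\x''+\frac12\Lambda'\x'$. If $\Lambda$ is positive, even and $2d$-periodic, this change preserves the equal time spacing and the symmetries \eqref{eq:sym}. We call such a $\Lambda\in C^1$ a \emph{time factor}. This freedom for choreographies of zero angular momentum is discussed in \cite{off}.

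\begin{lemma}\label{lem:cont}
Let $\varphi$ be admissible, and let $\ba$ be continuous, symmetric and balanced. Then there are a continuous $f:\mathbb R\to\mathbb R$ and a time factor $\Lambda$ with
\begin{equation}\label{eq:lin}
\F[f]=\Lambda\ba+\tfrac12\Lambda'\x' .
\end{equation}
\end{lemma}

\begin{proof}
We use the method of steps for delay equations. Say that the problem is solved up to $t_0$ if $f$ is defined and continuous on $I(t_0)$, and \eqref{eq:lin} holds on $[0,t_0]$ with $\Lambda>0$. Since $\ba(0)=0$, we can start with $f=0$ on $I(0)$, $\Lambda(0)=1$ and $\Lambda'(0)=0$.

Each $t_*\in J$ has a neighbourhood $U$ in $J$ such that
\begin{equation}\label{eq:local}
r_j(t)\in I(t_0)\ \text{ for all $t_0\le t$ in $U$, unless $j$ is near or far at $t_*$.}
\end{equation}
For $t_*>0$ this follows by continuity. At $t_*=0$ the negatives of the near and far indices also attain the ends of $I(0)$, but by (a) their distances move inward. We shrink $U$ so that the indices which are near or far at $t_*$ satisfy the inequalities in (d) and (e) throughout $U$, and so that the near distances on $U$ stay below the far ones. A compact subinterval of $J$ can be divided into finitely many steps, each contained in the neighbourhood $U$ of one of its points.

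\smallskip\noindent\emph{Step 1: the interval $[0,t_1]$.}
Suppose the problem is solved up to $t_0$, and let $[t_0,t_0']$ be the next step. For $r\ge\rho_+(t_0)$ put
\[
f(r)=f(\rho_+(t_0))-\mu\,(r-\rho_+(t_0)).
\]
By \eqref{eq:local}, $f(r_j(t))$ is now known on the step for all $j\ne n$. The cross product of \eqref{eq:lin} with $\e_n$ is a linear differential equation for $\Lambda$,
\[
\tfrac12(\x'\times\e_n)\Lambda'+(\ba\times\e_n)\Lambda=\sum_{j\ne n}f(r_j)\,\e_j\times\e_n .
\]
By (d), $\x'\times\e_n<0$, and the coefficient of $\mu$ on the right is negative for $t>t_0$. So the solution is $\Lambda_0+\mu\Lambda_1$, with $\Lambda_0(t_0)>0$ and $\Lambda_1(t)>0$ for $t>t_0$. It is positive on the whole step if $\mu$ is large. The component of \eqref{eq:lin} along $\e_n$ then defines $f(r_n(t))$. Since \eqref{eq:lin} holds at $t_0$, both $f$ and $\Lambda'$ join continuously. We keep $f$ on $I(t_0')$ and continue until $t_1$.

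Now extend $\Lambda$ to a positive $C^1$ function on $[0,d]$ with $\Lambda'(d)=0$, and then to a time factor. From here on the right-hand side of \eqref{eq:lin} is a known continuous function.

\smallskip\noindent\emph{Step 2: the interval $[t_1,K-2d]$.}
Call $t_*$ a \emph{tie} if three indices are near or far at $t_*$. By (e) there are finitely many ties, and by (b) and (c) neither end of the interval is a tie. On a step away from the ties, \eqref{eq:lin} contains two unknown values, $f(\rho_-(t))$ and $f(\rho_+(t))$. By (d) it determines them uniquely and continuously.

To pass a tie, suppose that the problem is solved up to $t_*-\delta$, with $\delta$ small. Name the indices as in (e), and put $r_*=r_i(t_*)=r_j(t_*)$. For $|t-t_*|\le\delta$, the cross product of \eqref{eq:lin} with $\e_l$ has the form
\begin{equation}\label{eq:tie}
f(r_i(t))=g(t)-\kappa(t)f(r_j(t)),\qquad|\kappa(t)|\le\kappa_0<1,
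\end{equation}
where $g$ and $\kappa$ are known continuous functions. The derivatives $r_i',r_j'$ have the same sign, and $|r_i'|<|r_j'|$. Hence for $t\ne t_*$ the number $r_i(t)$ lies strictly between $r_*$ and $r_j(t)$.

Between $r_i(t_*-\delta)$ and $r_j(t_*-\delta)$ the function $f$ is already known, and \eqref{eq:tie} holds at $t_*-\delta$. Between $r_i(t_*+\delta)$ and $r_j(t_*+\delta)$ choose any continuous $f$ satisfying \eqref{eq:tie} at $t_*+\delta$. Repeated use of \eqref{eq:tie} extends $f$ continuously from these two intervals toward $r_*$, and it covers every intermediate point except $r_*$. The extension is bounded because $\kappa_0<1$. Put $f(r_*)=g(t_*)/(1+\kappa(t_*))$. By \eqref{eq:tie}, the finite number $L=\limsup_{r\to r_*}|f(r)-f(r_*)|$ satisfies $L\le\kappa_0L$. So $f$ is continuous at $r_*$. The component of \eqref{eq:lin} along $\e_l$ defines $f(r_l(t))$, and the problem is solved up to $t_*+\delta$.

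\smallskip\noindent\emph{Step 3: the interval $[K-2d,K]$.}
Extend $f$ continuously to $\mathbb R$, and put $\E=\Lambda\ba+\frac12\Lambda'\x'-\F[f]$. This function is symmetric and balanced. It vanishes except at times less than $2d$ from an odd multiple of $K$. For $K-2d<t<K$, the only two bodies at such times are $\x(t)$ and $\x(t-4nd)$. By balance, their values of $\E$ are opposite and parallel to the line joining them. Thus $\E=w\,\e_{-n}$ on $[K-2d,K]$, where $w$ is continuous and $w(K-2d)=0$. Since $\x$ and $\E$ are odd, $w(4nd-t)=w(t)$. That is, $w$ is an even function of the mid-time $s=t-2nd\in[-d,d]$.

By (a) we can write $w=f_1(\ell_n(s))$, where $f_1$ is continuous and vanishes for $r\le\ell_n(d)$. By \eqref{eq:private}, $f_1$ acts on no other pair. So $f+f_1$ solves \eqref{eq:lin} on $[0,K]$, and hence everywhere.
\end{proof}

\subsection{The normal component}
If only the normal component of the force is prescribed, one new distance at each time is enough. We can then avoid the ties and keep smoothness.

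\begin{lemma}\label{lem:normal}
For each admissible $\varphi$ there is a linear map $B$ which assigns to each continuous symmetric $\E$ a continuous function $B\E$ on $[\ell_1(K),\ell_n(0)]$, with the following properties. Put $\nu=\gamma'(\varphi)\times\E$.
\begin{enumerate}
\item[(i)] $\E-\F[B\E]$ is everywhere tangent to the lemniscate.
\item[(ii)] $\|\F[B\E]\|_\infty\le c_1\|\E\|_\infty$, with $c_1$ independent of $\varphi$. The map $(\varphi,\E)\mapsto\F[B\E]$ is continuous from $C^1\times C^0$ to $C^0$.
\item[(iii)] If $\varphi\in C^{p+1}$ and $\nu\in C^p$, then $\F[B\E]\in C^p$. If $\varphi$ and $\nu$ are smooth, then $B\E$ extends to a smooth function on $\mathbb R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We remove $\nu$ by finitely many corrections $\E\mapsto\E-\F[f]$, and $B\E$ is the sum of the functions $f$ used. All intervals and cut-off functions are chosen for $\varphi=\am$. They work for every admissible $\varphi$ after $\varepsilon_0$ is decreased. All corrections except the last are given by
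\begin{equation}\label{eq:corr}
f(r_j(t))=\frac{\chi(t)\nu(t)}{\gamma'(\varphi(t))\times\e_j(t)}\quad(t\in U),\qquad f=0\ \text{ outside }r_j(U).
\end{equation}
Here $U$ is a short open interval on whose closure $r_j'$ and the denominator do not vanish, and $\chi$ is smooth with compact support in $U$.

First take $j=n$, $U$ centered at $0$, and $\chi$ even and equal to $1/2$ near $0$. On $U$ only the indices $\pm n$ have distances in $r_n(U)$. We have $r_{-n}(t)=r_n(-t)$ and $\e_{-n}(t)=-\e_n(-t)$, and $\nu$ is odd. So near $0$ each of the two indices removes half of $\nu$. Afterwards $\nu=0$ on some $[0,\alpha_0]$ with $\alpha_0>0$.

For $t_*\in[\alpha_0,K-3d]$ take $j=n$ if $t_*<t_1$, $j=-1$ if $t_1\le t_*\le t_2$, and $j=1$ if $t_*>t_2$. By Lemma \ref{lem:geo}, there is an interval $U\ni t_*$ as above on which $j$ is the only near or the only far index, and such that $r_j(\bar U)$ is disjoint from $r_i(\bar U)$ for $i\ne j$. Let $\alpha<\alpha'$ lie in $U$, suppose that $\nu=0$ on $[0,\alpha]$, and take $\chi=1$ on $[\alpha,\alpha']$. The function \eqref{eq:corr} vanishes on $I(\alpha)$, so it changes nothing on $[0,\alpha]$, and it removes $\nu$ on $[\alpha,\alpha']$. After finitely many such corrections, $\nu=0$ on $[0,K-3d+\delta]$ for some $\delta>0$. We take $\delta$ so small that (f) holds for $|t-K|\le d+\delta$, and \eqref{eq:private} holds with $\ell_1(K-d-\delta)$ and $\ell_n(2d+\delta)$.

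Let $t$ be within $d+\delta$ of an odd multiple of $K$. Among the $N$ bodies $\x(t+4jd)$, the remaining $\nu$ vanishes except on the triangle $\x(t),\x(t\pm4nd)$. There are unique pair forces along the three sides of this triangle which produce the three values of $\nu$. Indeed, if the normal components of such forces vanish, the total forces on the vertices are tangential and balanced, hence zero. The pair forces are then zero because the triangle is not degenerate.

Choose a smooth, even, $2K$-periodic $\chi$, supported within $d+\delta$ of the odd multiples of $K$, with $\sum_{j\in\mathbb Z/N}\chi(t+4jd)=1$. This is possible because the times $t+4jd$ have spacing $2d$ modulo $2K$. Multiply the forces of the triangle belonging to $t$ by $\chi(t)$, and add over the triangles. The result removes $\nu$ entirely. By uniqueness it respects the symmetries. So the forces on the pairs of classes $1$ and $n$ are even $2K$-periodic functions $W_1(s)$ and $W_n(s)$ of the mid-time. Modulo $2K$ they are supported in $|s-K|\le d+\delta$ and in $|s|\le2d+\delta$ respectively. By (a) and \eqref{eq:private}, there is one continuous function $f$ with $f\circ\ell_1=W_1$, $f\circ\ell_n=W_n$, and $f\circ\ell_j=0$ for $1<j<n$. This proves (i).

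Each of the finitely many operations is a composition with a distance function or its regular inverse, a multiplication, or the solution of a non-singular linear system. This gives (ii) and the first part of (iii). If the data are smooth, $B\E$ is smooth in the interior of its domain. At the two ends we use Whitney's theorem \cite{whitney} that a smooth even function of $s$ is a smooth function of $s^2$. Near $s=0$ it applies to $W_n$ and $\ell_n$, and by (a) $s^2$ is a smooth function of $\ell_n$. The same argument applies to $W_1$ and $\ell_1$ near $s=K$.
\end{proof}

\subsection{A smooth force}
We now prove Theorem \ref{th:main}. We identify a scalar function $\eta(t)$ with the vector function $(\eta(t+4jd))_{j\in\mathbb Z/N}$. Then $\am$ becomes a closed curve $q_0(t)$ in the flat torus $(\mathbb R/2\pi\mathbb Z)^N$. It lies in
\[
\mathcal M=\Bigl\{q:\sum_jC(q_j)=0\Bigr\}.
\]
By (f), $\mathcal M$ is a smooth submanifold near this curve. Let $\Pi$ be the nearest-point projection onto it. The cyclic shift, the map $q_j\mapsto-q_{-j}$ and the translation by $(\pi,\dots,\pi)$ are isometries preserving $\mathcal M$, so they commute with $\Pi$.

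Let $\mathcal K$ be the set of odd $2K$-periodic functions $\eta$ with $|\eta|\le\varepsilon$, $|\eta'|\le\varepsilon$ and $\operatorname{Lip}\eta'\le\varepsilon$. It is convex and compact in $C^1$, and we give it the $C^1$ topology. Fix a small $\varepsilon>0$. Then for $\eta\in\mathcal K$ the curve $q=\Pi(q_0+\eta)$ represents an admissible $\varphi$. Put
\[
b=d\Pi\,(q_0''+\eta)+d^2\Pi\,(q_0'+\eta',q_0'+\eta'),\qquad
\ba=\gamma'(\varphi)\,b+\gamma''(\varphi)\,\varphi'^2,
\]
where the derivatives of $\Pi$ are taken at $q_0+\eta$. These are the expressions for $\varphi''$ and $\x''$ with $\eta''$ replaced by $\eta$. The function $\ba$ is continuous and symmetric, and it depends continuously on $\eta$. It is balanced, as we see by differentiating the identity $\sum_jC(\Pi_j)=0$ twice.

Fix $\delta>0$. For each $\eta\in\mathcal K$, Lemma \ref{lem:cont} gives a solution $(f,\Lambda)$ of \eqref{eq:lin}. After scaling and smoothing it, we have a smooth $f$ and a smooth time factor $\Lambda\ge1$ for which the error in \eqref{eq:lin} is less than $\delta$. The same pair works for all nearby elements of $\mathcal K$. Since \eqref{eq:lin} is linear in $(f,\Lambda)$, we can combine finitely many such pairs by a partition of unity on $\mathcal K$. We obtain a smooth $f_\eta$ and a smooth time factor $\Lambda_\eta\ge1$, depending continuously on $\eta$, such that
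\[
\E=\Lambda_\eta\ba+\tfrac12\Lambda_\eta'\x'-\F[f_\eta]\qquad\text{satisfies}\quad\|\E\|_\infty<\delta .
\]
Put $f=f_\eta+B\E$. By Lemma \ref{lem:normal}, there is a continuous scalar function $w$, odd and $2K$-periodic, with
\begin{equation}\label{eq:fix}
\F[f]=\Lambda_\eta\bigl(\ba+w\,\gamma'(\varphi)\bigr)+\tfrac12\Lambda_\eta'\x' .
\end{equation}
The other terms of \eqref{eq:fix} are balanced, so $w\,\gamma'(\varphi)$ is balanced. This means that the vector $w$ lies in $T_q\mathcal M$. On $T_q\mathcal M$ the map $d\Pi$ is close to the identity. Hence $w=d\Pi\,(\tilde w)$ for a unique $\tilde w\in T_q\mathcal M$. By equivariance, $\tilde w$ again represents an odd $2K$-periodic function. It depends continuously on $\eta$, and $\|\tilde w\|_\infty\le c_2\delta$, with $c_2$ independent of $\eta$ and $\delta$.

Let $\hat\eta=-\frac12e^{-|t|}*\tilde w$, the periodic solution of $\hat\eta''-\hat\eta=\tilde w$. It is odd, $|\hat\eta|$ and $|\hat\eta'|$ are at most $c_2\delta$, and $|\hat\eta''|\le2c_2\delta$. If $2c_2\delta\le\varepsilon$, then $\eta\mapsto\hat\eta$ maps $\mathcal K$ continuously into itself. By Schauder's theorem \cite{schauder}, a continuous self-map of a non-empty compact convex subset of a Banach space has a fixed point. At a fixed point, $\eta\in C^2$ and $\eta''=\eta+\tilde w$. Thus $\varphi''=b+w$, and \eqref{eq:fix} becomes
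\begin{equation}\label{eq:final}
\F[f]=\Lambda_\eta\x''+\tfrac12\Lambda_\eta'\x' .
\end{equation}

It remains to prove smoothness. The normal component of $\E$ is
\[
\nu=\Lambda_\eta\varphi'^2\,(\gamma'\times\gamma'')(\varphi)-\gamma'(\varphi)\times\F[f_\eta],
\]
and it does not involve $\varphi''$. If $\varphi\in C^{p+1}$, then $\nu\in C^p$, so $\F[f]\in C^p$ by Lemma \ref{lem:normal}, and $\varphi\in C^{p+2}$ by \eqref{eq:final}. Hence $\varphi$ is smooth, and $f$ extends smoothly to $\mathbb R$. Let $V$ be a primitive of $f$. In the time $\tau=\int_0^t\Lambda_\eta^{-1/2}\,dt$, equation \eqref{eq:final} is the equation of motion in Theorem \ref{th:main}. \qed

\section{Geometry of the nearest and farthest bodies}
In this section we prove Lemma \ref{lem:geo}. It is enough to treat $\varphi=\am$. Indeed, (b)--(f) are strict inequalities on compact sets which involve only $\varphi$ and $\varphi'$, and an index which is neither near nor far stays so under small changes of $\varphi$ and $t$. Property (a) persists because the change in $\ell_j'$ has a small Lipschitz constant and vanishes at $0$ and $K$.

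\subsection{Mutual distances and the modulus}
We have
\[
|\gamma(\varphi_1)-\gamma(\varphi_2)|^2=\frac{2(1-\cos(\varphi_1-\varphi_2))(1+\cos\varphi_1\cos\varphi_2)}{(1+\cos^2\varphi_1)(1+\cos^2\varphi_2)}.
\]
With $\xi=\sn^2s$ and $\sigma=\sn^22jd$, the addition formulas turn this into
\[
\ell_j^{-2}=\frac{2-\xi-\sigma}{4\sigma(1-k^2\xi)}+\frac{\xi(1-k^2\sigma)}{2-\xi-\sigma},\qquad
\frac{\partial\ell_j^{-2}}{\partial\xi}=\frac{2k^2-1-k^2\sigma}{4\sigma(1-k^2\xi)^2}+\frac{(1-k^2\sigma)(2-\sigma)}{(2-\xi-\sigma)^2}.
\]
Since $k^2\sigma\le k^2\sn^2(K-d)=2k^2-1$, the derivative is positive for $0\le\xi\le1$. This proves (a). For $j=n$ the formula reduces to
\begin{equation}\label{eq:rn}
r_n(t)^{-2}=\frac1{4(2k^2-1)}+2k^2\cn^2(d-t).
\end{equation}

The following bounds hold for all $N\ge5$. By \eqref{eq:d}, $d\ge d_0=\ln(1+\sqrt2)$. Also
\[
5d_0\le K=2\int_0^{1/\sqrt{k'}}\frac{du}{\sqrt{(1+u^2)(1+k'^2u^2)}}\le2\operatorname{arsinh}\frac1{\sqrt{k'}},
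\]
and $\cosh5d_0=29\sqrt2>41$, so $k'<1/20$. From $\am'\ge\cos\am$ we get $\cn t\le\sech t$ on $[0,2K]$. Hence
\[
\cn2d\le1/3,\qquad\cn3d<0.142,\qquad\cn4d\le1/17 .
\]
Write $\sd=\sn/\dn$, so that $\cn(K-\vartheta)=k'\sd\vartheta$. We have $\sd d=1/k$ and $\dn^23d\le k'^2+\cn^23d$, and therefore
\begin{equation}\label{eq:ratio}
\sd3d>6>4\sd d .
\end{equation}

\subsection{Three properties of the lemniscate}
For $|\theta|\le45\dg$ put
\[
X(\theta)=\sqrt{\cos2\theta}\,(\cos\theta,\sin\theta)=\frac{\sqrt{1-c^2}}{1+c^2}\,(1,c),\qquad c=\tan\theta .
\]
A body is at $X(\theta)$ on the right lobe or at $-X(\theta)$ on the left lobe. We call $c$ its \emph{slope}; it equals $\cn$ of its time. In both cases the velocity has direction angle $3\theta-90\dg$, and the squared speed is $\sin^2\theta+k'^2\cos2\theta$. The right lobe is strictly convex and is traversed clockwise. The abscissa of $X$ decreases with $|\theta|$. Its ordinate increases on $[-30\dg,30\dg]$ and decreases on $[30\dg,45\dg]$.

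For $t\in J$ write $P=\x(t)=(x,y)=X(a)$ and $p=\cn t=\tan a$. By ``body $j$'' we mean $\x(t+4jd)$.

\medskip\noindent\textbf{(G1)} \emph{The distance $|P+X(\theta)|$ has one critical point $\theta_*$ in $|\theta|<45\dg$. It is a maximum, and $\theta_*\ge0$. For $0<\theta<45\dg$ we have $|P+X(\theta)|\ge|P+X(-\theta)|$, strictly if $t>0$.}

The derivative has the sign of $-|X|\sin2\theta-|P|\sin(3\theta-a)$. This is positive for $\theta<0$, strictly decreasing on $[0,a/3]$, and negative for $\theta\ge a/3$. The last assertion follows from $y\ge0$, with $y>0$ for $t>0$.

\medskip\noindent\textbf{(G2)} \emph{As $\theta$ decreases from $a$ to $-a$, the distance $|P-X(\theta)|$ strictly increases, at least until $\theta=0$, and then possibly strictly decreases. For $a\le30\dg$ it only increases.}

The derivative in this direction has the sign of $|X|\sin2\theta-|P|\sin(3\theta-a)$. For $0<\theta<a$ this is positive, since $|X|>|P|$ and $3\theta-a<2\theta$. For $\theta=-\zeta$ with $0<\zeta<a$, consider $\sin(a+3\zeta)/(|X|\sin2\zeta)$. Its logarithmic derivative is at most
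\[
3\cot4\zeta-2\cot2\zeta+\tan2\zeta=-\tfrac12(\cot2\zeta+\tan2\zeta)<0 .
\]
So the sign changes at most once. At $\theta=-a$ the expression is $|P|(\sin4a-\sin2a)$, which is non-negative for $a\le30\dg$.

\medskip\noindent\textbf{(G3)} \emph{If $t>0$ and $-p/4\le c<p$, then $P\cdot X(\theta)>|P|^2$.}

The inequality is equivalent to $(1-c^2)(1+pc)^2/(1+c^2)^2>1-p^2$. For $0\le c<p$ this is clear. For $-p/4\le c<0$ the left-hand side is at least $1-3c^2-2p|c|\ge1-\frac{11}{16}p^2$.

\subsection{The nearest body}
Define $t_1$ and $t_2$ by $\cn t_1=0.84$ and $\cn t_2=0.75$. Since $\cn^2d=1-1/(2k^2)$, we have $0.706<\cn d<0.708$, so $t_2<d$.

Let $0\le t\le d$, and put $S=\sqrt{1-p^2}=\sn t\le t$. All bodies of positive index lie on the right lobe with $|\theta|\le a$. By (G2), only $1$ and $n$ can be near. The addition formula gives
\[
\cn(d-t)=\frac{2p\cn d+S\dn t/k}{1+p^2}\ge\frac{p\,(1.412+S)}{1+p^2}=:H .
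\]
The slope $\cn(t+4d)$ of body $1$ is non-negative, and it is at most $1/17$ and at most $0.059e^{-S}$. So its abscissa is at least $0.994$. With \eqref{eq:rn} we get
\[
r_n\le(0.25+1.995H^2)^{-1/2},\qquad r_1^2\ge(0.994-x)^2+\bigl(y-0.059e^{-S}\bigr)_+^2 ,
\]
where $x=S/(1+p^2)$ and $y=px$. Table \ref{table} lists these bounds.

\begin{table}[ht]
\centering
\caption{Bounds for $r_n$ and $r_1$, valid for all odd $N\ge5$.}\label{table}
\begin{tabular}{cccccc}
\hline
$p$&1&0.985&0.94&0.88&0.84\\
\hline
$r_n\le$&0.897&0.816&0.751&0.708&0.691\\
$r_1\ge$&&0.907&0.822&0.753&0.714\\
\hline
\end{tabular}
\end{table}

Both distances decrease on $[0,d]$, and each lower bound for $r_1$ exceeds the upper bound for $r_n$ in the preceding column. Hence $r_n<r_1$ on $[0,t_1]$. At $t_2$, (G2) gives $r_1\le|P-(1,0)|<0.66$, while \eqref{eq:rn} gives $r_n\ge2/3$ everywhere. Hence $r_1<r_n$ on $[t_2,d]$.

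Now let $d\le t\le K-2d$ and $j\ge2$. We claim that $r_j(t)>r_1(t)$. Suppose first that $t\le K-2jd$, so that body $j$ lies between body $1$ and $X(-a)$. For $a\le30\dg$ the claim follows from (G2). For $a>30\dg$ it follows from (G2) and
\[
|P-X(-a)|=2y\ge r_n(d)>r_1(d)\ge r_1(t).
\]
If $t>K-2jd$, then (a) gives $r_j(t)\ge r_j(K-2jd)>r_1(K-2jd)>r_1(t)$.

On $[t_1,t_2]$ we have
\begin{equation}\label{eq:box}
0.318<x<0.424,\qquad0.267<y<0.318,\qquad20.6\dg<3a-90\dg<30.2\dg .
\end{equation}
There $\cn(d-t)>0.9626$, so $\sn(d-t)<0.271$. By \eqref{eq:rn}, $0<-r_n'\le2r_n^3\sn(d-t)<0.18$. The direction angle of $\e_1$ lies in $(-29.2\dg,0)$, so $\e_1$ makes an angle less than $60\dg$ with $\x'$. The speed of $P$ is at least $\sin a\ge0.6$, and that of body $1$ is less than $0.08$. Hence $-r_1'>0.22$. This proves the assertions of (b) about near indices.

\subsection{The farthest body}
Property (c) is trivial at $t=0$. Let $t>0$ and $\vartheta=K-t\ge2d$. The bodies on the left lobe have times $-K+o$ with $o\equiv2d-\vartheta$ modulo $4d$. Their slopes are $k'\sd o$, while $p=k'\sd\vartheta$. One of them has slope in $[-p/4,p)$. For $\vartheta\ge3d$, take $o\in[-d,3d)$ and use \eqref{eq:ratio}. For $\vartheta\le3d$, take $o=2d-\vartheta$. Since $(\ln\sd)'=\cn/(\sn\dn)$ decreases on $(0,K)$, we have
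\[
\frac{\sd(\vartheta-2d)}{\sd\vartheta}\le\frac{\sd d}{\sd3d}<\frac14 .
\]
By (G3), this body is farther than $2|P|$ from $P$. So a far body $-j$ has norm greater than $|P|$. Its time $t-4jd$ lies in $(t-2K,t)$, and hence in $(t-2K,-t)$. This proves (c), and it shows that a far body is $-X(\theta)$ with $|\theta|<a$.

Some body on the left lobe has $|o|\le2d$, so its slope is at most $\cn(K-2d)\le\cn3d$ in absolute value. By (G1), for all $t\in J$,
\begin{equation}\label{eq:slope}
\text{every far body has slope at least $-\cn3d$.}
\end{equation}

Next, \emph{only $-1$ is far when $2/3\le p\le0.84$}. Here $t\le\operatorname{arcosh}(3/2)<0.9625$. So body $-1$ has slope at most $\sech(4d_0-t)<0.154$. The other bodies of negative index have smaller slopes, which are at most $\sech(8d_0-t)<0.005$. The value of $|X|^2+2P\cdot X$ at $c=0.154$ exceeds its value at $c=0.005$ by at least
\[
-0.0464-0.0698x+0.2872y\ge-0.0464+0.1825y>0,
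\]
because $x\le3y/2$ and $y>0.267$. The claim now follows from (G1).

On $[t_1,t_2]$, by \eqref{eq:box}, the line from body $-1$ to $P$ has slope at most $(0.318+0.149)/(0.318+0.965)<\tan20.1\dg$. So it is not tangent at $P$. This completes the proof of (b).

\subsection{Directions and ties}
For a near index $i$ let $\psi_i$ be the direction angle of $\e_i$. For a far index $j$ let $\omega_j$ be that of $-\e_j$. Then $\e_j\times\e_i=\sin(\omega_j-\psi_i)$. A near body has $|\theta|\le a$, so $|\psi_i|\le90\dg$. For a far body at $-X(\theta)$, the angle $\omega_j$ is that of $P+X(\theta)$, so $\theta\le\omega_j<a$.

The inequality $\x'\times\e_i<0$ follows from the convexity of the right lobe. If $n$ is near, body $n$ has slope $-\cn(2d-t)$. With \eqref{eq:slope} this gives
\[
\tan\psi_n\le-\cn2d<-\cn3d\le\tan\omega_j .
\]
If $1$ is near, then $t\ge t_1$, and body $1$ and all far bodies lie lower than $P$. For $a\le30\dg$ this follows from the monotonicity of the ordinate. For $a>30\dg$ it holds because $y>0.267$ and their ordinates are less than $0.142$. Thus $\psi_1<0<\omega_j$. In both cases $0<\omega_j-\psi_i<180\dg$, which proves (d).

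We turn to (e). Two near indices occur only in $(t_1,t_2)$, where only $-1$ is far. Take $i=n$, $j=1$ and $l=-1$. The first inequality in (e) is part of (b). By convexity $\psi_n<\psi_1$. The angles $\omega_{-1}-\psi_1<\omega_{-1}-\psi_n$ are positive, and their sum is less than $50\dg+111\dg$. This gives the second inequality.

By (G1) there are at most two far indices. Suppose that there are two at some $t\ge t_1$. Then $p<2/3$, so only $l=1$ is near, and $t<K-3d$ by (c). Name the two bodies $-X(\theta_i)$ and $-X(\theta_j)$ so that $\theta_i>\theta_*>\theta_j$. By (G1), $\theta_i>|\theta_j|$. Thus body $i$ is horizontally closer to $P$ than body $j$, and
\[
0<\omega_j<\omega_i<a .
\]
The slope $k'\sd(\vartheta-4d)$ of body $1$ lies in $[-p/4,p)$ by \eqref{eq:ratio}. So (G3) gives $P\cdot\e_1>0$, that is, $\psi_1>a-90\dg$. Therefore
\[
0<\omega_j-\psi_1<\omega_i-\psi_1<90\dg,
\]
which gives the second inequality in (e).

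For the first inequality, put $\alpha=3a-90\dg$ and $\bar\omega=(\omega_i+\omega_j)/2$. By (G1), the motion of body $j$ increases its distance from the point $P$, and the motion of body $i$ decreases it. Hence
\[
r_j'-r_i'>|\x'|\bigl(\cos(\omega_j-\alpha)-\cos(\omega_i-\alpha)\bigr)=2|\x'|\sin(\bar\omega-\alpha)\sin\frac{\omega_i-\omega_j}2 .
\]
Both derivatives are positive by (a) and (c), so it suffices to show that $\bar\omega>\alpha$. This is clear for $a\le30\dg$. Otherwise $1/\sqrt3<p<2/3$. Then $t<2d$, so $\tan\theta_i\le\cn(4d-t)\le1/3$. Since $|\theta_j|<\theta_i<30\dg$, the midpoint of the two far bodies lies below the horizontal axis. The angle $\bar\omega$ is the direction from this midpoint to $P$. Hence
\[
\tan\bar\omega>\frac y{1+x}>\frac{0.344}{1.613}>\frac9{46}>\frac{3p^2-1}{3p-p^3}=\tan\alpha .
\]
This proves (e).

Finally, let $|t-K|\le d$. The bodies $\x(t\pm4nd)$ lie on the left lobe, on opposite sides of its tip, and their slopes are at most $\cn(K-3d)\le1/3$ in absolute value. The arc between them is a convex graph over the vertical axis, with tangents within $56\dg$ of the vertical. So their tangent lines meet at a point with negative abscissa and with ordinate in $[-1/3,1/3]$. The body $\x(t)$ has abscissa at least $0.994$, and its slope is at most $1/17$ in absolute value. Its tangent line is within $11\dg$ of the vertical, so it misses that point. The chord joining the two left bodies is within $56\dg$ of the vertical and crosses the negative horizontal axis, so its line misses $\x(t)$. This proves (f), and Lemma \ref{lem:geo}. \qed

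\section{Summary}
We have shown that for every odd $N\ge3$ the figure eight choreography on the lemniscate can be realized in two ways. (i) With logarithmic bonds between the bodies $j$ and $j+m$ and a harmonic repulsion, the motion is given by Jacobi's functions with modulus \eqref{eq:mod}. It conserves the moment of inertia, the kinetic energy and the product of the bond lengths. (ii) With identical bodies, one smooth pair potential suffices. Thus, for $N\ge3$, a collision-free choreography of identical bodies on the lemniscate with the symmetries \eqref{eq:sym} exists under some smooth pair potential if and only if $N$ is odd.

For $N\ge5$ the potential in (ii) comes from a fixed point theorem. We have no formula for it, and the motion is not claimed to be the elliptic one. We do not know whether $V$ can be chosen real analytic or attractive, nor whether even $N$ becomes possible when \eqref{eq:sym} is dropped.

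\begin{thebibliography}{99}
\bibitem{moore} C. Moore, Braids in classical dynamics, \emph{Phys. Rev. Lett.} \textbf{70} (1993) 3675--3679.
\bibitem{cm} A. Chenciner and R. Montgomery, A remarkable periodic solution of the three-body problem in the case of equal masses, \emph{Ann. of Math.} \textbf{152} (2000) 881--901.
\bibitem{ffo} T. Fujiwara, H. Fukuda and H. Ozaki, Choreographic three bodies on the lemniscate, \emph{J. Phys. A} \textbf{36} (2003) 2791--2800; arXiv:math-ph/0210044.
\bibitem{ffoN} T. Fujiwara, H. Fukuda and H. Ozaki, $N$-body choreography on the lemniscate, \emph{RIMS K\^oky\^uroku} \textbf{1369} (2004) 163--177.
\bibitem{lv} J. C. L\'opez Vieyra, Five-body choreography on the algebraic lemniscate is a potential motion, \emph{Phys. Lett. A} \textbf{383} (2019) 1711--1715.
\bibitem{tlv} A. V. Turbiner and J. C. L\'opez Vieyra, Superintegrability of $(2n+1)$-body choreographies, $n=1,2,3,\dots,\infty$ on the algebraic lemniscate by Bernoulli (inverse problem of classical mechanics), \emph{Int. J. Mod. Phys. A} \textbf{36} (2021) 2150116; arXiv:2103.14642.
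\bibitem{limacon} M. Fern\'andez-Guasti, T. Fujiwara, E. P\'erez-Chavela and S. Zhu, $N$-body choreographies on a $p$-lima\c{c}on curve, arXiv:2504.21713.
\bibitem{off} H. Ozaki, H. Fukuda and T. Fujiwara, Three-body choreographies in given curves, arXiv:0906.2249.
\bibitem{whitney} H. Whitney, Differentiable even functions, \emph{Duke Math. J.} \textbf{10} (1943) 159--160.
\bibitem{schauder} J. Schauder, Der Fixpunktsatz in Funktionalr\"aumen, \emph{Studia Math.} \textbf{2} (1930) 171--180.
\end{thebibliography}
\end{document}
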